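\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\title{A hard Lefschetz isomorphism with logarithmic poles\\ for pseudoeffective line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{mythm}{Theorem}
\newtheorem{mylem}{Lemma}
\newtheorem{myprop}{Proposition}
\newtheorem{mycor}{Corollary}
\newtheorem{mydef}{Definition}
\newtheorem{myrem}{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\re}{Re}
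\begin{document}
\maketitle

\begin{abstract}
X.~Wu showed that the hard Lefschetz map of Demailly, Peternell and Schneider restricts to an isomorphism on parallel sections. We extend this isomorphism to forms with logarithmic poles along a normal crossing divisor $D$, for semipositive singular metrics that are conic near $D$ and arbitrary elsewhere. The extended map is always injective. We compute its cokernel and show that it vanishes when $D$ is nef. As an application, for a nef line bundle and a metric with analytic singularities, the multiplier ideal in the hard Lefschetz theorem can be enlarged to $\cI((1-\delta)\varphi)$ for small $\delta>0$. On surfaces this holds for arbitrary singularities. Finally, examples show that neither nefness nor the condition on the metric near $D$ can be dropped.
\end{abstract}

\section{Introduction}

This note extends the hard Lefschetz isomorphism for pseudoeffective line bundles to classes that just fail to be square integrable. There are two difficulties. The norm of such a class blows up along the usual approximations, so that a small loss of curvature is no longer harmless. Also, the obstructions to constructing a preimage lie in groups $H^1(\Omega^p\otimes L)$, about which the usual theorem says nothing.

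Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$. Let $(L,h)$ be a pseudoeffective line bundle: locally $h=e^{-\varphi}$ with $\varphi$ plurisubharmonic. We write $\Theta_h=\frac{\ii}{2\pi}\partial\dbar\varphi$. We denote by $\cI(h^t)=\cI(t\varphi)$ the sheaf of holomorphic functions $f$ such that $|f|^2e^{-t\varphi}$ is locally integrable. A holomorphic $L$-valued form $v$ is \emph{parallel} if
$$\partial_hv:=\partial v-\partial\varphi\wedge v=0.$$
Let $P^p(X)$ be the space of parallel sections of $\Omega^p_X\otimes L\otimes\cI(h)$.

\begin{mythm}[\cite{DPS01}, \cite{Wu21}]\label{old}
For every $q$, multiplication by $\omega^q$ induces an isomorphism
$$P^{n-q}(X)\longrightarrow H^q(X,K_X\otimes L\otimes\cI(h)).$$
\end{mythm}

Demailly, Peternell and Schneider proved surjectivity on the space of all holomorphic sections, after work of Enoki, Mourougane and Takegoshi. The statement about parallel sections is Wu's. Watanabe \cite{Wat26b} has since extended it to singular Nakano semipositive vector bundles.

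Two questions have been raised about enlarging the target. Wu \cite[\S6]{Wu21} asks whether surjectivity persists when $\cI(h)$ is replaced by $\cI(h^{1-\delta})$ for small $\delta>0$, or by $\cI_-(h)=\bigcap_{\delta>0}\cI(h^{1-\delta})$. He observes that it does for $\cI(h^{1-\delta})$ if $L$ also has a semipositive metric with zero Lelong numbers, a condition strictly stronger than nefness.

The second question concerns a simple normal crossing divisor $D=\sum D_i$. Watanabe \cite{Wat26a} proves that
\begin{equation}\label{logmap}
\omega^q\wedge\bullet:\ H^0(X,\Omega_X^{n-q}(\log D)\otimes L\otimes\cI(h))\to H^q(X,K_X(D)\otimes L\otimes\cI(h))
\end{equation}
is surjective if every $\cO(D_i)$ has a semipositive metric with zero Lelong numbers, or if $T_X$ is Griffiths semipositive along $D$. His Problem~1.4 asks whether nefness of $D$ suffices. (He works with metrics of Poincar\'e type. The standard one differs from $\omega$ by $\dbar$ of a form bounded for that metric, so it induces the same map.)

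We treat both questions through one logarithmic version of Theorem~\ref{old}.

\begin{mydef}
The metric $h$ is \emph{conic near $D$} if, on a neighborhood $U$ of $D$,
$$\Theta_h=\sum b_l[B_l]+\theta,\qquad 0<b_l<1,$$
where $\theta$ is smooth, $B=\sum B_l$ is a finite (possibly empty) sum, and $D+B$ is a reduced simple normal crossing divisor in $U$. Nothing is required outside $U$.
\end{mydef}

A logarithmic form that is parallel on $X\setminus D$ has iterated residues on the strata of $D$. Each residue has an orthogonal projection to the parallel forms without poles. Given weights $m_i>0$, we call the form \emph{balanced} if these projections satisfy a weighted \v{C}ech cocycle condition (Definition~\ref{bal}). Let $\cB^p$ be the space of balanced parallel logarithmic $p$-forms. For $D=0$ it is $P^p(X)$, so our main result contains Theorem~\ref{old}.

\begin{mythm}\label{main}
Let $(L,h)$ be pseudoeffective, with $h$ conic near $D$. Let $m_i>0$ and $\alpha=\sum m_i\,c_1(D_i)$. For every $q$, multiplication by $\omega^q$ induces an injective map
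$$\Phi^q:\cB^{n-q}\longrightarrow H^q(X,K_X(D)\otimes L\otimes\cI(h)).$$
Assume that $\alpha$, possibly after adding a real linear combination of $c_1(L)$ and the $c_1(B_l)$, is nef on every component of $D$. Then $\Phi^q$ is an isomorphism. In particular, for such $h$, the map \eqref{logmap} is surjective whenever $D$ is nef.
\end{mythm}

The individual components $D_i$ need not be nef. Without any assumption on $\alpha$, Theorem~\ref{crit} computes the cokernel of $\Phi^q$ from intersection numbers on the strata.

We say that $h$ has \emph{analytic singularities} if there are finitely many nonzero coherent ideals $\mathfrak a_k\subset\cO_X$ and real numbers $\lambda_k>0$ such that locally
$$\varphi=\sum_k\lambda_k\log\sum_j|f_{kj}|^2+C^\infty,$$
where the $f_{kj}$ generate $\mathfrak a_k$ up to integral closure.

\begin{mythm}\label{lower}
Let $L$ be nef and let $h$ be a semipositive metric on $L$ with analytic singularities, so that $\cI_-(h)=\cI(h^{1-\delta})$ for small $\delta>0$. For every $q$, the map
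$$\omega^q\wedge\bullet:\ H^0(X,\Omega_X^{n-q}\otimes L\otimes\cI_-(h))\longrightarrow H^q(X,K_X\otimes L\otimes\cI_-(h))$$
is surjective, and every class has a parallel preimage.
\end{mythm}

\begin{mycor}\label{surf}
Let $L$ be nef, and assume that $n=2$ or that $c_1(L)^2=0$ in $H^4(X,\RR)$. For every semipositive singular metric $h$ on $L$, every $q$ and all small $\delta>0$, the map
$$\omega^q\wedge\bullet:\ H^0(X,\Omega_X^{n-q}\otimes L\otimes\cI(h^{1-\delta}))\to H^q(X,K_X\otimes L\otimes\cI(h^{1-\delta}))$$
is surjective.
\end{mycor}

In section~6 we show that Theorem~\ref{lower} fails for line bundles that are only pseudoeffective. We also show that \eqref{logmap} can fail to be surjective with $D$ smooth and nef and $\cI(h)=\cO_X$. So Watanabe's problem has a negative answer in general, and a positive one for metrics conic near $D$. We do not settle Wu's question for arbitrary metrics on nef line bundles of numerical dimension between $2$ and $n-1$.

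The proof builds a logarithmic form from its residues, starting on the deepest strata. Section~2 contains the analytic preliminaries. In section~3 we show that the obstruction to each step is measured by a nonpositive intersection number. In section~4 nefness forces these numbers to vanish, and section~5 gives the applications.

The weight spectral sequence that we use is Deligne's \cite{Del71}. The interplay of restriction and Gysin maps is modeled on the Hodge theory of degenerations, as in \cite{GN90}. Residues of twisted harmonic forms are central to the proofs of injectivity theorems in \cite{CP23}, \cite{CCM23} and \cite{QSZ26}, and our residue formulas are close to theirs. The new points are Proposition~\ref{lift} and the way nefness is used.

\section{The covariant derivative and residues}

Put $\omega_q=\omega^q/q!$, $\omega_{-1}=0$ and $\epsilon_p=\ii^{p^2}$. In a local frame of $L$, put $\{u,v\}=u\wedge\bar v\,e^{-\varphi}$. Let $(Y,\omega)$ be a compact K\"ahler manifold of dimension $N=p+q$ carrying a pseudoeffective line bundle $(L,h)$. The map $v\mapsto v\wedge\omega_q$ is a pointwise isometry from $(p,0)$-forms onto $(N,q)$-forms, and the $L^2$ product satisfies
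$$\langle u,v\wedge\omega_q\rangle=\epsilon_p\int_Y\{u,v\}.$$

The maximal $\dbar$-complex of $L^2(h)$ forms of type $(N,\bullet)$ computes the cohomology of $K_Y\otimes L\otimes\cI(h)$, see \cite{DPS01}. Hence $\dbar$ and its Hilbert adjoint $\dbar^*$ have closed range. Let $\cD^p$ be the space of $(p,0)$-forms $v$ such that $v\wedge\omega_q\in\Dom\dbar\cap\Dom\dbar^*$. For $v\in\cD^p$ we \emph{define} $\partial_hv$ by
$$\dbar^*(v\wedge\omega_q)=\ii\,\partial_hv\wedge\omega_{q-1},$$
and we put $\nabla v=\partial_hv+\dbar v$. By the K\"ahler identities this is the usual operator where $h$ is smooth. The space $\cD^p$ is stable under multiplication by smooth functions, and the Leibniz rule holds.

The following form of the Bochner inequality is probably known to experts.

\begin{mylem}\label{boch}
If $v\in\cD^p$, then $\dbar v\in L^2(h)$ and
$$Q(v):=\|\dbar v\wedge\omega_q\|^2+\|\partial_hv\|^2-\|\dbar v\|^2\ge0.$$
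\end{mylem}

\begin{proof}
We use the following facts from \cite[\S2]{DPS01}. There are metrics $h_\nu$ increasing to $h$, smooth outside analytic sets $\Sigma_\nu$, with $\ii\partial\dbar\varphi_\nu\ge-\eta_\nu\omega$ and $\eta_\nu\to0$. On $Y\setminus\Sigma_\nu$ there are complete K\"ahler metrics $\omega_{\nu,\delta}$ decreasing to $\omega$ as $\delta\to0$. The $L^2$ norms of $(N,\bullet)$-forms increase as $\delta$ decreases. For $(h_\nu,\omega_{\nu,\delta})$ the Bochner formula gives $Q(v)\ge-N\eta_\nu\|v\|^2$.

We let $\delta\to0$ and then $\nu\to\infty$, by the same argument. In each case we have norms $\|\cdot\|_k$ on $(N,\bullet)$-forms increasing to a norm $\|\cdot\|$, and self-adjoint operators $A_k=\dbar+\dbar_k^*$ and $A=\dbar+\dbar^*$. For $u=v\wedge\omega_q\in\Dom A$, put $f=(A+\ii)u$ and $u_k=(A_k+\ii)^{-1}f$. Then
\begin{equation}\label{resolvent}
\|u_k\|_k^2+\|\dbar u_k\|_k^2+\|\dbar_k^*u_k\|_k^2=\|f\|_k^2\le\|u\|^2+\|Au\|^2.
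\end{equation}
Along a subsequence, $u_k$, $\dbar u_k$ and $\dbar^*_ku_k$ converge weakly for every fixed norm $\|\cdot\|_{k_0}$. The limits $u'$, $\dbar u'$ and $z$ have finite norm $\|\cdot\|$.

Let $y_k$ be one of these three sequences, with limit $y$. For $\|x\|<\infty$ and $k\ge k_0$,
$$|\langle x,y_k\rangle_k-\langle x,y_k\rangle_{k_0}|\le(\|x\|^2-\|x\|_{k_0}^2)^{1/2}\|y_k\|_k,$$
so $\langle x,y_k\rangle_k\to\langle x,y\rangle$. Testing against $\Dom\dbar$ gives $z=\dbar^*u'$. Thus $(A+\ii)u'=f$, and $u'=u$. Now \eqref{resolvent} gives $\limsup\|A_ku_k\|_k\le\|Au\|$.

Apply the known inequality to the $(N,q)$-component of $u_k$ and use weak lower semicontinuity. The first passage to the limit yields, for $(h_\nu,\omega)$,
$$\|\dbar v\|^2\le\|Au\|^2+N\eta_\nu(\|u\|^2+\|Au\|^2).$$
Here $\dbar$-equations between $L^2$ forms extend across $\Sigma_\nu$ by \cite[Lemme 6.9]{Dem82}. The second passage yields the lemma.
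\end{proof}

Suppose that on some open set $v\in\cD^p$ is holomorphic and $\dbar^*(v\wedge\omega_q)=0$. Then $v$ is parallel there in the sense of the introduction. Indeed, $e^{\varphi/2}\partial\varphi$ is locally $L^2$, see \cite[\S2]{Wu21}. So $e^\varphi g\in\Dom\dbar$ for every local test form $g$, and
$$\int(\dbar g+\dbar\varphi\wedge g)\wedge\bar v=0,$$
which says $\partial v=\partial\varphi\wedge v$. By Lemma~\ref{boch}, all harmonic $(N,q)$-forms therefore lie in $P^p(Y)\wedge\omega_q$. By Theorem~\ref{old} the two spaces have the same dimension, so they are equal.

For $q\ge1$ we also have
\begin{equation}\label{Qform}
Q(v)=\epsilon_{p+1}\int_Y\{\nabla v,\nabla v\}\wedge\omega_{q-1}.
\end{equation}
The mixed terms vanish for reasons of bidegree, and a $(p,1)$-form $\gamma$ satisfies the pointwise Hodge--Riemann identity
$\epsilon_{p+1}\{\gamma,\gamma\}\wedge\omega_{q-1}=(|\gamma\wedge\omega_q|^2-|\gamma|^2)\,\omega_N$.

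\medskip
From now on $h$ is conic near $D$. For a tuple $J$ of distinct indices let $D_J=\bigcap_{j\in J}D_j$, with $D_\emptyset=X$. We take $Y=D_J$, with the divisor $Z=\sum_{j\notin J}Z_j$, where $Z_j=D_j\cap Y$. On $U\cap Y$ we use coordinates in which $Z_j=\{z_j=0\}$ and $B_l=\{y_l=0\}$. Then $e^{-\varphi}$ is a smooth positive multiple of $\prod|y_l|^{-2b_l}$, and the multiplier ideal of $h|_Y$ is trivial there.

A \emph{smooth logarithmic form} is a section of
$$\mathcal C^\infty_{0,\bullet}\otimes_{\cO_Y}\big(\Omega_Y^\bullet(\log Z)\otimes L\otimes\cI(h|_Y)\big).$$
Since $\mathcal C^\infty$ is flat over $\cO$ by \cite{Mal66}, these forms give Dolbeault resolutions. Their derivatives are always computed on $Y\setminus Z$. We set $\Res_j(\frac{dz_j}{z_j}\wedge\xi+\xi')=\xi|_{Z_j}$ when $\xi,\xi'$ have no pole on $Z_j$. Restriction always means pull-back of forms. The residue anticommutes with $\dbar$ and, off $B$, with $\partial_h$.

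A holomorphic logarithmic form is \emph{parallel} if it is parallel on $Y\setminus Z$. Its residues are then parallel too. Likewise restriction maps $P^p(Y)$ to $P^p(Z_j)$.

Call a $(p,0)$-form \emph{adapted} if it is a smooth section of
$$\mathcal E^p=\Omega^p_Y(\log(Z+B))(-B)\otimes L\ \subset\ \Omega^p_Y(\log Z)\otimes L$$
with compact support in $U\cap Y$. The operator $\partial_h$ preserves adapted forms. A parallel logarithmic form $v$ is a section of $\mathcal E^p$ on $U\cap Y$, because the equation $\partial_hv=0$ forces $\frac{dy_l}{y_l}\wedge v$ to be holomorphic at general points of $B_l\cap Y$. In particular it is adapted if $J\ne\emptyset$.

Let $s_j$ be the canonical section of $\cO(D_j)$, and put $\tau_j=-\log|s_j|^2$ for a smooth metric. Fix a smooth function $\chi:\RR\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_t=\prod_{j\notin J}\chi(\tau_j/t)$. Limits below are taken as $t\to\infty$.

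\begin{mylem}\label{cut}
\begin{enumerate}
\item[(a)] If $v\in\cD^p$, then $\chi_tv\to v$ and $\nabla(\chi_tv)\to\nabla v$ in $L^2(h)$.
\item[(b)] If $v$ is adapted, then $\chi_tv\in\cD^p$, and $\partial_h(\chi_tv)$ is given by the pointwise formula.
\item[(c)] Let $x$ be a smooth logarithmic form. The coefficients of $\partial\chi_t\wedge x$ tend to $0$ in $L^1(e^{-\varphi}\omega_N)$. If $g$ is a smooth $L$-valued form of the appropriate degree, then
$$\int_Y\{\dbar\chi_t\wedge x,g\}\longrightarrow2\pi\ii\sum_j\int_{Z_j}\{\Res_jx,g\}.$$
The same holds with $\chi_t^2$ in place of $\chi_t$.
\end{enumerate}
\end{mylem}

\begin{proof}
(a) For $f$ compactly supported in the disc $|z|<1/2$, Hardy's inequality gives
$$\int\frac{|f|^2}{|z|^2\log^2|z|}\le C\int\Big|\frac{\partial f}{\partial\bar z}\Big|^2.$$
We have $\dbar v\in L^2(h)$ by Lemma~\ref{boch}, and the weight is comparable to one independent of $z_j$. By Fubini's theorem, $v/(|z_j|\tau_j)$ is in $L^2(h)$ near $Z_j$. Since $|d\chi_t|\le C\sum_j\mathbf 1_{\{\tau_j\ge t\}}/(|z_j|\tau_j)$, dominated convergence applies.

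(b) Let $\sigma_l$ be the canonical section of $\cO_U(B_l)$, and put $\zeta_r=\prod_l(1-\chi(|\sigma_l|^2/r))$. The form $\zeta_r\chi_tv$ is smooth and compactly supported where $h$ is smooth. The forms $\partial\log|\sigma_l|^2\wedge\chi_tv$ are bounded because $v$ is adapted. Hence $\partial\zeta_r\wedge\chi_tv\to0$ in $L^2(h)$ as $r\to0$. We conclude because $\dbar^*$ is closed.

(c) Smooth logarithmic forms are integrable near $Z$ against $e^{-\varphi}$. As $\partial\tau_j\wedge x$ is such a form, the first norm is $O(1/t)$. In $\dbar\chi_t\wedge x$, all terms are likewise $O(1/t)$ except those containing a factor
$$-\frac1t\,\chi'(\tau_j/t)\,\frac{d\bar z_j}{\bar z_j}\wedge\frac{dz_j}{z_j}.$$
As a measure in $z_j$, this factor has bounded mass and tends to $2\pi\ii\,\delta_0$. The remaining coefficients are continuous in $z_j$ and dominated by $C\prod_{k\ne j}|z_k|^{-1}\prod_l|y_l|^{-2b_l}$. Dominated convergence gives the formula. Finally, $\chi^2$ has the same properties as $\chi$.
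\end{proof}

We record two consequences. Let $x$ be a smooth logarithmic $(N,q-1)$-form and let $b\in P^p(Y)$. The form $\dbar(\chi_tx)$ is orthogonal to the harmonic form $b\wedge\omega_q$, so (c) gives
\begin{equation}\label{R1}
\int_Y\{\dbar x,b\}=-2\pi\ii\sum_j\int_{Z_j}\{\Res_jx,b\}.
\end{equation}
Next let $J\ne\emptyset$, let $y$ be a smooth $(N,q-1)$-form without poles, and let $w$ be a parallel logarithmic $p$-form. By (b), $\partial_h(\chi_tw)=\partial\chi_t\wedge w$. Pairing with $y$ and using (c), we get
\begin{equation}\label{R2}
\int_Y\{\dbar y,w\}=0.
\end{equation}

On any stratum, the \emph{harmonic part} $\Pi w\in P^p(Y)$ of a parallel logarithmic form $w$ is defined by
$$\langle\Pi w,b\rangle=\epsilon_p\int_Y\{w,b\}\wedge\omega_q\qquad\text{for all }b\in P^p(Y).$$
The integral converges because $b$ has no poles. If $w$ has no poles, then $\Pi w=w$.

\section{Parallel forms with prescribed residues}

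We keep $Y=D_J$ and $N=p+q$, with $p\ge1$. Let $w=(w_j)$ be a family of parallel logarithmic $(p-1)$-forms on the $Z_j$. We assume that it is \emph{compatible}, that is, $\Res_kw_j+\Res_jw_k=0$ for $j\ne k$.

Locally there is a holomorphic section of $\mathcal E^p$ with residues $w_j$. For example, one can take
$$\sum_{K\ne\emptyset}(-1)^{|K|-1}\frac{dz_K}{z_K}\wedge w_K,$$
where the iterated residue $w_K$ is extended as a form independent of the variables $z_k$, $k\in K$. Gluing local lifts by a partition of unity near $Z$, we get an adapted form $v_0$ with residues $w_j$. It has two properties.

First, two local lifts differ by a form without poles. So $\dbar v_0$ is smooth on $Y$, and we write
$$\dbar v_0=-2\pi\ii\,G.$$
The Dolbeault class of $G$ is the Gysin class of $w$. It can be computed from any local holomorphic logarithmic lifts, and it is zero if there is a global one.

Second, $\partial_hv_0$ has bounded coefficients. Indeed, it is a smooth logarithmic $(p+1,0)$-form with zero residues. Write it as $\sum_K\frac{dz_K}{z_K}\wedge a_K$, where the smooth forms $a_K$ involve no $dz_j$. The coefficients of $a_K$ vanish on $\{z_k=0\}$ for each $k\in K$, so they are $O(\prod_{k\in K}|z_k|)$.

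Thus $\nabla v_0\in L^2(h)$, although $v_0$ need not be in $L^2(h)$. Define
$$e(w)=\re\ \epsilon_{p-1}\sum_j\int_{Z_j}\{G,w_j\}\wedge\omega_{q-1}.$$
By \eqref{R2} on $Z_j$, this number depends only on $w$.

\begin{myprop}\label{lift}
Assume that
\begin{equation}\label{prim}
\sum_j\langle\Pi w_j,b|_{Z_j}\rangle=0\qquad\text{for all }b\in P^{p-1}(Y).
\end{equation}
Then $e(w)\le0$. Equality holds if and only if there is a parallel logarithmic $p$-form on $Y$ with residues $w_j$. Such a form exists in particular if $\Pi w_j=0$ for all $j$.
\end{myprop}

\begin{proof}
\emph{Step 1. There is $v_1\in\cD^p$ such that $v=v_0+v_1$ satisfies}
\begin{equation}\label{system}
\dbar v\wedge\omega_q=0,\qquad\partial_hv=0.
\end{equation}
By \eqref{R1} and \eqref{prim}, the closed $L^2$ form $\dbar v_0\wedge\omega_q$ is orthogonal to all harmonic forms. So it equals $-\dbar u'$ for some $u'$ with $\dbar^*u'=0$. This is enough if $q=0$.

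For $q\ge1$, put $f=\ii\,\partial_hv_0\wedge\omega_{q-1}$. By Lemma~\ref{cut}(b),
$$\dbar^*(\chi_tv_0\wedge\omega_q)=\chi_tf+\ii\,\partial\chi_t\wedge v_0\wedge\omega_{q-1}.$$
By Lemma~\ref{cut}(c), $f$ is therefore orthogonal to every element of $\Ker\dbar$ whose coefficients are bounded near $Z$.

These elements are dense in $\Ker\dbar$. Indeed, harmonic forms are smooth. An exact form can be written $\dbar y$ with $\dbar^*y=0$, and it is then the limit of $\dbar(\chi_ty)$ by Lemma~\ref{cut}(a). Hence $f=-\dbar^*u''$ for some $u''$ with $\dbar u''=0$. We define $v_1$ by $v_1\wedge\omega_q=u'+u''$.

\smallskip
\emph{Step 2. We have}
\begin{equation}\label{index}
\|\dbar v\|^2\le-4\pi^2e(w).
\end{equation}
Both sides are zero for $q=0$, so let $q\ge1$. Since $\nabla v_0\in L^2(h)$, the form $Q$ is defined on $v_0+\cD^p$, and \eqref{Qform} holds there. As $d\chi_t$ is real, $\{d\chi_t\wedge v_0,d\chi_t\wedge v_0\}=0$. Therefore
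\begin{align*}
Q(\chi_tv_0)={}&\epsilon_{p+1}\int_Y\chi_t^2\{\nabla v_0,\nabla v_0\}\wedge\omega_{q-1}\\
&+\re\,\epsilon_{p+1}\int_Y\big(\{\partial(\chi_t^2)\wedge v_0,\partial_hv_0\}+\{\dbar(\chi_t^2)\wedge v_0,\dbar v_0\}\big)\wedge\omega_{q-1}.
\end{align*}
We apply Lemma~\ref{cut}(c) to the second line. The first term tends to $0$ because $\partial_hv_0$ is bounded. The second tends to $-4\pi^2e(w)$, because $\dbar v_0=-2\pi\ii\,G$ and $\epsilon_{p+1}=\epsilon_{p-1}$. Thus
$$Q(\chi_tv_0)\longrightarrow Q(v_0)-4\pi^2e(w).$$

Let $v'\in\cD^p$ vanish near $Z$. For large $t$, Lemma~\ref{boch} gives
$$0\le Q(\chi_tv_0+v')=Q(\chi_tv_0)+Q(v_0+v')-Q(v_0).$$
So $Q(v_0+v')\ge4\pi^2e(w)$. By Lemma~\ref{cut}(a) this inequality extends to all $v'\in\cD^p$. For $v'=v_1$, the equations \eqref{system} give $Q(v)=-\|\dbar v\|^2$, which proves \eqref{index}.

\smallskip
\emph{Step 3. Conclusion.}
By \eqref{index}, $e(w)\le0$. If $e(w)=0$, then $\dbar v_1=2\pi\ii\,G$ on $Y$, so $v_1$ is smooth. Hence $v$ is a holomorphic logarithmic form with residues $w_j$. Its coefficients lie in $\cI(h|_Y)$, since it is locally $L^2(h)$ off $Z$ and the ideal is trivial near $Z$. It is parallel by \eqref{system} and the remark after Lemma~\ref{boch}, applied to $\chi_tv$. Conversely, a global holomorphic lift makes $G$ exact, so $e(w)=0$.

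Finally, suppose that all $\Pi w_j$ vanish. Then \eqref{prim} holds. By Theorem~\ref{old} on $Z_j$, where the multiplier ideal is trivial, we can write
$$(G\wedge\omega_{q-1})|_{Z_j}=b_j\wedge\omega_q+\dbar y_j$$
with $b_j\in P^{p-1}(Z_j)$ and $y_j$ smooth. By \eqref{R2}, $e(w)=\re\sum_j\langle b_j,\Pi w_j\rangle=0$.
\end{proof}

\section{Proof of theorem 2}

Fix weights $m_i>0$, and put $m_I=\prod_{i\in I}m_i$ and $p=n-q$. Families indexed by tuples are alternating, and sums over tuples run over increasing ones. We write $Jj$ for the tuple $J$ followed by $j$. The iterated residues of a logarithmic form $v$ on $X$ are defined by $v_\emptyset=v$ and $v_{Jj}=\Res_jv_J$.

Let $C^{\sigma,k}=\bigoplus_{|I|=\sigma}P^k(D_I)$, with the inner product $\sum_Im_I^{-1}\langle a_I,a'_I\rangle$. Define $\rho:C^{\sigma,k}\to C^{\sigma+1,k}$ by
$$(\rho a)_{i_0\dots i_\sigma}=\sum_{r=0}^\sigma(-1)^{\sigma-r}m_{i_r}\,a_{i_0\dots\widehat{i_r}\dots i_\sigma}\big|_{D_{i_0\dots i_\sigma}}.$$
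Up to sign this is the \v{C}ech differential on the family $(a_I/m_I)$, so $\rho^2=0$. For $a\in C^{\sigma,k}$ and $b\in C^{\sigma-1,k}$ we have
\begin{equation}\label{adj}
\langle a,\rho b\rangle=\sum_{|J|=\sigma-1}m_J^{-1}\sum_{j\notin J}\langle a_{Jj},b_J\rangle_{D_{Jj}}.
\end{equation}
So $\rho^*a=0$ means exactly that each family $(a_{Jj})_j$ satisfies \eqref{prim} on $D_J$. These families have no poles and are thus compatible. Put
$$e_J(a)=e\big((a_{Jj})_j\big),\qquad\cH^{\sigma,k}=\Ker\rho\cap\Ker\rho^*\subset C^{\sigma,k}.$$

\begin{mydef}\label{bal}
A parallel section $v$ of $\Omega_X^p(\log D)\otimes L\otimes\cI(h)$ is \emph{balanced} if $\rho\big((\Pi v_I)_{|I|=\sigma}\big)=0$ for every $\sigma\ge0$. These sections form the space $\cB^p$.
\end{mydef}

For $a\in C^{\sigma,p-\sigma}$ and a smooth closed $(1,1)$-form $\gamma$ on $D_I$, put
$$t_I(\gamma)=\epsilon_{p-\sigma}\int_{D_I}\gamma\wedge\{a_I,a_I\}\wedge\omega_{q-1}.$$
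By \eqref{R1}, this depends only on the Dolbeault class of $\gamma\wedge a_I$, hence only on the class of $\gamma$. With $\alpha=\sum m_ic_1(D_i)$, we obtain a Hermitian form
$$\kappa(a)=\sum_{|I|=\sigma}m_I^{-1}\,t_I(\alpha).$$

\begin{mylem}\label{ident}
For $a\in C^{\sigma,p-\sigma}$ we have
$$\kappa(a)=\|\rho a\|^2+\sum_{|J|=\sigma-1}m_J^{-1}e_J(a).$$
If $\sigma\ge1$, then $t_I(c_1(L))=t_I(c_1(B_l))=0$.
\end{mylem}

\begin{proof}
All terms vanish if $q=0$, so let $q\ge1$. For $k\notin I$, apply \eqref{R1} to $x=\partial\log|s_k|^2\wedge a_I\wedge\omega_{q-1}$. This gives $t_I(c_1(D_k))=\|a_I\|^2_{D_{Ik}}$. Expanding $\|\rho a\|^2$, we get
\begin{equation}\label{rhonorm}
\|\rho a\|^2=\sum_I\sum_{k\notin I}\frac{m_k}{m_I}\,t_I(c_1(D_k))-\sum_J\frac1{m_J}\sum_{j\ne k}\langle a_{Jk},a_{Jj}\rangle_{D_{Jjk}}.
\end{equation}
The last sum is over ordered pairs of indices outside $J$.

On $Y=D_J$ the Gysin class is a sum $\sum_kG_k$, where $G_k$ is the class of the single form $a_{Jk}$. We claim that
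$$G_j|_{Z_j}=c_1(D_j)\wedge a_{Jj}.$$
Take local lifts $\frac{dz}{z}\wedge\tilde a$, where $z$ is an equation of $Z_j$ and $\tilde a$ is a holomorphic extension of $a_{Jj}$. Two extensions differ by a form $z\xi+dz\wedge\xi'$. This changes the lift by $dz\wedge\xi$, whose restriction to $Z_j$ is zero. So the difference of two lifts restricts to $d\log(z/z')\wedge a_{Jj}$, which proves the claim.

For $k\ne j$, restricting the lifts shows that $G_k|_{Z_j}$ is the Gysin class of $a_{Jk}|_{Z_j\cap Z_k}$ in $Z_j$. Its pairing with $a_{Jj}$ is computed by \eqref{R1}. Altogether
\begin{equation}\label{eJ}
e_J(a)=\sum_{j\notin J}t_{Jj}(c_1(D_j))+\sum_{j\ne k}\langle a_{Jk},a_{Jj}\rangle_{D_{Jjk}}.
\end{equation}
Multiply \eqref{eJ} by $m_J^{-1}=m_j/m_{Jj}$, sum over $J$ and add \eqref{rhonorm}. The cross terms cancel, and what remains is $\kappa(a)$.

For the last assertion, let $h_0$ be a smooth metric on $L$. The form $\Theta_{h_0}\wedge a_I$ is a constant multiple of $\dbar\partial_{h_0}a_I$. Similarly $c_1(B_l)\wedge a_I$ is represented by a multiple of $\dbar(\partial\log|\sigma_l|^2\wedge a_I)$, and the form in parentheses is smooth because $a_I$ is adapted.
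\end{proof}

Let $W_\sigma$ be the subsheaf of $K_X(D)\otimes L\otimes\cI(h)$ generated by forms with poles on at most $\sigma$ components of $D$. These subsheaves induce a filtration on cohomology. Let $W_\sigma\cB^p$ consist of the $v\in\cB^p$ with $v_I=0$ for $|I|>\sigma$. For such $v$, the form $v\wedge\omega_q$ has values in $W_\sigma$, so $\Phi^q$ preserves the filtrations. No positivity of $\alpha$ is assumed in the next statement.

\begin{mythm}\label{crit}
Let $h$ be conic near $D$.
\begin{enumerate}
\item[(a)] Residues identify $\Gr^W_\sigma H^q(X,K_X(D)\otimes L\otimes\cI(h))$ with $\cH^{\sigma,p-\sigma}$.
\item[(b)] The form $\kappa$ is negative semidefinite on $\cH^{\sigma,p-\sigma}$. Residues identify $\Gr^W_\sigma\cB^p$ with its null space.
\end{enumerate}
Consequently $\Phi^q$ is injective, and the dimension of its cokernel is the sum over $\sigma$ of the ranks of $\kappa$ on $\cH^{\sigma,p-\sigma}$.
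\end{mythm}

\begin{proof}
(a) Filter the complex of smooth logarithmic $(n,\bullet)$-forms by $W$. We have $W_0=K_X\otimes L\otimes\cI(h)$, and residues give $W_\sigma/W_{\sigma-1}=\bigoplus_{|I|=\sigma}K_{D_I}\otimes L$ for $\sigma\ge1$. By Theorem~\ref{old}, the $E_1$ term of weight $\sigma$ and degree $q$ is $C^{\sigma,p-\sigma}$.

Let $x$ be any smooth logarithmic $(n,q-1)$-form such that $\dbar x$ has values in $W_\sigma$. Let $a\in C^{\sigma,p-\sigma}$ be the class of $\dbar x$ in $E_1$. We have $(\dbar x)_I=(-1)^\sigma\dbar x_I$ for $|I|=\sigma$. Applying \eqref{R1} on each $D_I$ and summing as in \eqref{adj}, we get for every $b\in C^{\sigma,p-\sigma}$
\begin{equation}\label{ss}
\langle a,b\rangle=(-1)^{\sigma+1}2\pi\ii\,\epsilon_{p-\sigma}\sum_{|K|=\sigma+1}m_K^{-1}\int_{D_K}\{x_K,(\rho b)_K\}.
\end{equation}
For $x$ with values in $W_{\sigma+1}$, this says that $d_1=\pm2\pi\ii\,\rho^*$. For general $x$, it says that $a\in(\Ker\rho)^\perp=\Img\rho^*$. So every class that eventually becomes a boundary is already a $d_1$-boundary. All higher differentials therefore vanish, and $E_\infty=\Ker\rho^*/\Img\rho^*\simeq\cH^{\sigma,p-\sigma}$.

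(b) For $\sigma=0$, both $W_0\cB^p$ and $\cH^{0,p}$ equal $\Ker\rho$, on which $\kappa$ vanishes by Lemma~\ref{ident}. Let $\sigma\ge1$ and $a\in\cH^{\sigma,p-\sigma}$. Proposition~\ref{lift} gives $e_J(a)\le0$ for all $J$. By Lemma~\ref{ident}, $\kappa(a)\le0$, with equality if and only if all $e_J(a)$ vanish.

Let $v\in W_\sigma\cB^p$, and put $a=(v_I)_{|I|=\sigma}$. These residues have no poles, and they determine $v$ modulo $W_{\sigma-1}\cB^p$. Since $v$ is balanced, $\rho a=0$. For $|J|=\sigma-1$, the form $v_J$ is a holomorphic lift of $(a_{Jj})_j$. Hence $e_J(a)=0$, and \eqref{R1} applied to $v_J\wedge\omega_q$ gives \eqref{prim}. Thus $a\in\cH^{\sigma,p-\sigma}$ and $\kappa(a)=0$.

Conversely, let $a\in\cH^{\sigma,p-\sigma}$ with $\kappa(a)=0$. Put $v_I=a_I$ for $|I|=\sigma$. By descending induction on $|J|<\sigma$ we construct parallel logarithmic forms $v_J$ on $D_J$ such that
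$$\Res_jv_J=v_{Jj},\qquad\Pi v_J=0.$$
It suffices to treat increasing tuples $J$. For $|J|=\sigma-1$, a lift exists by Proposition~\ref{lift} because $e_J(a)=0$. For $|J|<\sigma-1$, the family $(v_{Jj})_j$ is compatible because $v_{Jjk}=-v_{Jkj}$, and its harmonic parts vanish. So a lift exists by the last assertion of Proposition~\ref{lift}. In both cases we subtract the harmonic part of the lift, which does not change its residues.

The form $v=v_\emptyset$ has top residue $a$, and all its lower residues have zero harmonic part. So it lies in $W_\sigma\cB^p$. This proves (b).

Under these identifications, $\Gr^W_\sigma\Phi^q$ is $q!$ times the inclusion of the null space of $\kappa$. The final assertion follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Injectivity is part of Theorem~\ref{crit}. Under the nefness assumption, it remains to show that $\kappa\ge0$ for $\sigma\ge1$. By Lemma~\ref{ident}, we may replace $\alpha$ in the definition of $\kappa$ by a class $\alpha'$ that is nef on every $D_i$, hence on every $D_I$ with $I\neq\emptyset$. For each $\eta>0$, this class has a smooth representative $\ge-\eta\omega$ on $D_I$. Since $\epsilon_{p-\sigma}\{a_I,a_I\}$ is a positive form, we get $t_I(\alpha')\ge-\eta q\|a_I\|^2$. Letting $\eta\to0$ gives $\kappa\ge0$.
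\end{proof}

\section{Enlarging the multiplier ideal sheaf}

\begin{proof}[Proof of theorem \ref{lower}]
Let $\mu:\tilde X\to X$ be a log resolution of $\prod\mathfrak a_k$, composed of blow-ups with smooth centers over its zero set. Then $\mu^*\Theta_h=[\Delta]+\theta$ with $\theta$ smooth and semipositive. The effective real divisor $\Delta$ has simple normal crossing support, which contains all exceptional divisors. Write
$$\Delta=\sum m_iD_i+\sum d_lB_l,$$
where the $m_i$ are positive integers and the $d_l$ are not integers. Put $D=\sum D_i$ and $F=\mu^*L\otimes\cO(-\lfloor\Delta\rfloor)$.

The induced metric on $F$ has curvature $\sum(d_l-\lfloor d_l\rfloor)[B_l]+\theta$. It is conic near $D$ and has trivial multiplier ideal. The class
$$\sum m_ic_1(D_i)+c_1(F)+\sum\lfloor d_l\rfloor c_1(B_l)=\mu^*c_1(L)$$
is nef. So Theorem~\ref{main} applies to $(\tilde X,D,F)$ with any K\"ahler form $\tilde\omega$.

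For small $\delta>0$ we have $\lfloor(1-\delta)\Delta\rfloor=\lfloor\Delta\rfloor-D$. The change of variables formula gives
$$\mu_*(K_{\tilde X}(D)\otimes F)=K_X\otimes L\otimes\cI(h^{1-\delta})=K_X\otimes L\otimes\cI_-(h).$$
The higher direct images vanish. Indeed, locally on $X$ they are the sheaves $R^j\mu_*(K_{\tilde X}\otimes\cI((1-\delta)\varphi\circ\mu))$. Such sheaves are torsion free for any plurisubharmonic weight and any surjective proper K\"ahler morphism \cite{Mat22}, and here they are generically zero. Hence
\begin{equation}\label{leray}
H^q(X,K_X\otimes L\otimes\cI_-(h))\simeq H^q(\tilde X,K_{\tilde X}(D)\otimes F).
\end{equation}

We next replace $\tilde\omega$ by the degenerate form $\mu^*\omega$. We can choose $\tilde\omega=\mu^*\omega+\ii\partial\dbar\psi$ off the exceptional divisors $E$, where $\psi=\sum\eta_E\log|s_E|^2$ for suitable $\eta_E>0$ and smooth metrics. Let $v\in\cB^{n-q}$. It is a section of $\Omega^{n-q}(\log(D+B))(-B)\otimes F$. So $\partial\psi\wedge v$ is a smooth logarithmic form with poles only on $D$, and
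$$(\tilde\omega-\mu^*\omega)\wedge v=-\ii\,\dbar(\partial\psi\wedge v).$$
It follows that $\tilde\omega^q\wedge v$ and $\mu^*\omega^q\wedge v$ have the same class. By Theorem~\ref{main}, every class on the right of \eqref{leray} is represented by a form $\mu^*\omega^q\wedge v$.

Finally, $\beta\mapsto\mu^*\beta\wedge v$ defines a morphism $\Omega_X^q\to K_X\otimes L\otimes\cI_-(h)$. This is the wedge product with a section $v'$ of $\Omega_X^{n-q}\otimes L\otimes\cI_-(h)$. By construction, the class of $\omega^q\wedge v'$ corresponds under \eqref{leray} to that of $\mu^*\omega^q\wedge v$. The form $\partial_hv'$ is locally integrable and vanishes off the polar set of $h$, so $v'$ is parallel.
\end{proof}

\begin{myrem}{\rm
The proof only uses that $\mu^*L$ is nef on the divisors $D_i$. So it suffices that $L$ be nef on the polar set of $h$.}
\end{myrem}

\begin{proof}[Proof of corollary \ref{surf}]
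We start from Wu's observation in \cite[\S6]{Wu21}. Suppose that $L$ has a semipositive metric $h_0$ with zero Lelong numbers. By strong openness \cite{GZ15} and Skoda's integrability theorem, $h^{1-\delta}h_0^\delta$ has multiplier ideal $\cI(h^{1-\delta})$, and Theorem~\ref{old} applies. As recalled there, such an $h_0$ exists if $L$ is nef and big. It also exists if $c_1(L)=0$ or $n=1$. We may thus assume that $n\ge2$ and that $\lambda=c_1(L)$ is nonzero with $\lambda^2=0$. We show that either $h_0$ exists or $h$ has analytic singularities.

By the Hodge index theorem, the form $(\gamma,\gamma')=\int_X\gamma\wedge\gamma'\wedge\omega^{n-2}$ is negative semidefinite on $\lambda^\perp\subset H^{1,1}(X,\RR)$, and its isotropic vectors there are the multiples of $\lambda$. Write the Siu decomposition $\Theta_h=\sum a_j[C_j]+R$ with $a_j>0$. Each term pairs nonnegatively with the nef class $\lambda$, and the sum pairs to zero. So all terms lie in $\lambda^\perp$.

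On any compact K\"ahler manifold, a closed positive $(1,1)$-current $T$ without divisorial part satisfies $(\{T\},\{T\})\ge0$. Indeed, by \cite{Dem92}, for each $\eta>0$ the class $\{T\}+\eta\{\omega\}$ contains a positive current whose potentials are locally bounded outside an analytic set of codimension at least $2$. Such a current has a well defined positive square.

Suppose $R\ne0$. Then $\{R\}=c\lambda$ with $c>0$. If $R$ had Lelong number $\nu>0$ at a point, let $\mu$ be the blow-up of that point, with exceptional divisor $E$. The positive current $\mu^*R-\nu[E]$ would have no divisorial part. But the square of its class is $\nu^2E^2$, which has negative degree for any K\"ahler form. Hence $R$ has zero Lelong numbers, and $R/c$ provides $h_0$.

Suppose $R=0$ and there are infinitely many $C_j$. A linear relation between their classes gives nonzero effective real divisors $A,A'$ with the same class and no common component. Then $(A,A)=(A,A')\ge0$, so $\{A\}=c\lambda$ with $c>0$, and $(A,A')=0$. Thus $A$ and $A'$ are disjoint. The maximum of the weights associated with $A/c$ and $A'/c$ is locally bounded and provides $h_0$.

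In the remaining case $\Theta_h$ is a finite sum of divisors, and Theorem~\ref{lower} applies.
\end{proof}

\section{On the optimality of the hypotheses}

Wu checks in \cite[\S6]{Wu21} that the ideal can be enlarged for the exceptional divisor of the blow-up of one point. With two points this fails.

\begin{myprop}
Theorem~\ref{lower} and Corollary~\ref{surf} are false if $L$ is only assumed pseudoeffective, even for a metric with minimal singularities.
\end{myprop}

\begin{proof}
Let $X$ be the blow-up of $\PP^2$ at two distinct points, and $L=\cO(E_1+E_2)$. The only positive current in $c_1(L)$ is $[E_1]+[E_2]$, and its metric $h$ has $\cI(h^{1-\delta})=\cO_X$ for $0<\delta\le1$. By Hartogs' theorem, $H^0(X,\Omega^1_X\otimes L)$ embeds in $H^0(\PP^2,\Omega^1)=0$. But $H^1(X,K_X\otimes L)$ is dual to $H^1(X,\cO(-E_1-E_2))$, which has dimension $1$ because $E_1+E_2$ has two connected components.
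\end{proof}

The next examples are built on the ruled surface of \cite[Example 1.7]{DPS94} and \cite[\S2.5]{DPS01}. Let $S=(\CC\times\PP^1)/\Lambda$, where a lattice $\Lambda\subset\CC$ acts by $(z,w)\mapsto(z+\ell,w+\bar\ell)$. The elliptic curve $C=\{w=\infty\}$ is nef with trivial normal bundle. We have $K_S=\cO(-2C)$, $h^1(\cO_S)=1$ and $h^0(\cO(mC))=1$ for all $m\ge0$. By Riemann--Roch, $H^1(S,\cO(mC))\ne0$ for all $m\ge0$.

For $m\ge1$ and any $\gamma\in H^1(S,\Omega^1_S)$, contraction with $\gamma$ gives the zero map
\begin{equation}\label{serre}
H^0(S,T_S(mC))\longrightarrow H^1(S,\cO(mC)).
\end{equation}
Indeed, the global vector fields $\partial_z,\partial_w$ trivialize $T_S$ off $C$, so $H^0(T_S(mC))=H^0(T_S)$. The map therefore factors through $H^1(\cO_S)\to H^1(\cO(C))$. This last map is zero, because the connecting map $H^0(\cO_C(C))\to H^1(\cO_S)$ is an injection between lines.

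Now take $L=\cO(kC)$ with the metric $h$ defined by its canonical section. Then $L\otimes\cI(h^{1-\delta})=\cO(\lceil k\delta\rceil C)$. By \eqref{serre}, surjectivity fails for $q=1$ when $2/k<\delta\le1$. So the smallness of $\delta$ in Corollary~\ref{surf} is necessary, and the bound cannot be chosen independently of $L$.

Our last example answers \cite[Problem 1.4]{Wat26a} and shows that Theorem~\ref{main} needs a hypothesis on $h$ near $D$.

\begin{myprop}
There exist a projective threefold $X$, a smooth nef divisor $D$ and a nef line bundle $L$ with a semipositive metric $h$, such that $h$ has analytic singularities, $\cI(h)=\cO_X$, and for $q=1$ the map \eqref{logmap} is not surjective for any K\"ahler form.
\end{myprop}

\begin{proof}
Let $f:X=\PP(\cO_S\oplus\cO_S(3C))\to S$ be the bundle of one-dimensional quotients, and let $L=\cO_X(1)$. This line bundle is nef, since both summands are. It has the sections $u_0=(1,0)$ and $u_1=(0,s_C^3)$. The divisor $D=\{u_0=0\}$ is smooth and nef.

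Define $h$ by $\varphi=\log(|u_0|^2+|u_1|^2)$. Near a common zero of $u_0$ and $u_1$, there are coordinates in which $e^{-\varphi}$ is comparable to $(|z_1|^2+|z_2|^6)^{-1}$. This function is locally integrable, so $\cI(h)=\cO_X$. Moreover
$$K_X(D)\otimes L=K_X\otimes L^2=f^*(K_S(3C))=f^*\cO(C).$$
The target of \eqref{logmap} is thus $H^1(S,\cO(C))\ne0$.

The source is contained in $H^0(X,\Omega_X^2\otimes L^2)=H^0(X,T_X\otimes f^*\cO(C))$. Let $v$ be such a section, and write $\{\omega\}=f^*\gamma+t\,c_1(L)$. The class $c_1(L)\wedge v$ is zero, since it is a multiple of the class of $\dbar\partial_{h_0}v$ for a smooth metric $h_0$ on $L^2$. Up to sign, the class $f^*\gamma\wedge v$ is the pull-back of the contraction of $\gamma$ with $df(v)\in H^0(S,T_S(C))$. It is zero by \eqref{serre}. Hence \eqref{logmap} is the zero map.
\end{proof}

It remains open whether Corollary~\ref{surf} holds for every nef line bundle. Our method needs a divisor near which the metric is conic, in order to obtain $\partial_hv_0\in L^2(h)$ in section~3. In particular, we have not proved Theorem~\ref{lower} when the $C^\infty$ term in the weight is only bounded.

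\end{document}
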